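\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\charf}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{On the typical displacement of $\infty$-optimal matchings in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the canonical $\infty$-optimal plan between a planar density and the empirical measure of $n$ samples. Its largest displacement is known to be $O((\ln n)^{3/4}n^{-1/2})$. We prove that, up to a power of $\ln\ln n$, a fixed fraction of all the mass travels this far. We also prove that two independent planar Poisson processes have no translation invariant $\infty$-minimal matching. This settles, for invariant matchings, a case singled out by Holroyd, Janson and W\"astlund.
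\end{abstract}

\section{Introduction}
Let $\pi$ be a transportation plan between two probability measures on a bounded open set $D\subset\R^2$. We call the pairs $(x,y)$ in its support \emph{edges}, and think of them as segments. The $\infty$-transportation distance $d_\infty$ between the two measures is the least possible length of the longest edge. This cost ignores all other edges, so it has many minimizers. The canonical ones are the \emph{$\infty$-cyclically monotone} plans of Champion, De Pascale and Juutinen \cite{CDJ}, for which
\begin{equation}\label{icm}
\max_{0\le i\le m}|x_i-y_i|\le\max_{0\le i\le m}|x_{i+1}-y_i|
\end{equation}
for all edges $(x_0,y_0),\dots,(x_m,y_m)$, where $x_{m+1}=x_0$. Such plans exist, they are optimal for $d_\infty$, and they include all limits of $p$-optimal plans as $p\to\infty$ \cite{CDJ,Jy}. Between an absolutely continuous measure and an empirical measure there is exactly one, and it is induced by a map. Between two random samples it is the matching that minimizes the longest edge, then the second longest, and so on.

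We determine how far this plan moves the bulk of the mass.

\begin{theorem}\label{main}
There is a universal constant $c>0$ with the following property. Let $D\subset\R^2$ be a bounded, connected, open set with Lipschitz boundary. Let $\nu$ be a probability measure on $D$ whose density $\rho$ is H\"older continuous and bounded above and below by positive constants. Let $\nu_n,\nu_n'$ be the empirical measures of two independent i.i.d.\ samples of size $n$ from $\nu$. Let $\pi_n$ be an $\infty$-cyclically monotone plan between $\nu$ and $\nu_n$, or between $\nu_n'$ and $\nu_n$. Then, with probability tending to one,
\[
\pi_n\Big(\Big\{(x,y):|x-y|\ge\frac{(\ln n)^{3/4}}{(\ln\ln n)^{9}\,n^{1/2}}\Big\}\Big)\ge c.
\]
\end{theorem}

By \cite{GTS}, with high probability no edge is longer than a constant times $(\ln n)^{3/4}n^{-1/2}$. So this rate, which was known as a bound on the worst displacement, also governs the average one:
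\[
\int|x-y|\,d\pi_n=(\ln n)^{3/4+o(1)}\,n^{-1/2}.
\]
The same method rules out a stationary version of the plan in the whole plane.

\begin{theorem}\label{nonexist}
Let $\mu'$ be a Poisson process of intensity one on $\R^2$. Let $\mu$ be either an independent copy of $\mu'$ or the Lebesgue measure. There is no random $\infty$-cyclically monotone plan $\pi$ between $\mu$ and $\mu'$ for which the law of $(\mu,\mu',\pi)$ is translation invariant. In particular, there is no invariant $\infty$-minimal two-colour matching in the plane in the sense of \cite{HJW}.
\end{theorem}

We do not know whether the factor $(\ln\ln n)^9$ can be removed, or whether $c$ can be replaced by $1-o(1)$.

\subsection{Background.}
Ajtai, Koml\'os and Tusn\'ady \cite{AKT} proved that the least possible average displacement for $n$ uniform points in a square has order $(\ln n/n)^{1/2}$. Exact asymptotics for finite exponents are obtained in \cite{AST,AGGT}. Leighton and Shor \cite{LS} proved that the least possible largest displacement has order $(\ln n)^{3/4}n^{-1/2}$; see also \cite{Ta}. Garc\'ia Trillos and Slep\v{c}ev \cite{GTS} extended this bound to general densities and domains. The exponent $3/4$ comes from curves that enclose an excess of points by bending slightly at every scale. This mechanism, and Gaussian models of it, have recently been analyzed in \cite{OPW,OP,COP,COPW}, and the multiscale picture in Section \ref{sec:flux} is the same.

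These results do not say how the displacements of the $\infty$-optimal plan are distributed. The general lower bound on their average is that of \cite{AKT}, and even this could be produced by a vanishing fraction of the mass. Theorem \ref{main} shows that the plan is worse than the optimal one, on average, by the factor $(\ln n)^{1/4+o(1)}$.

In infinite volume, Holroyd, Pemantle, Peres and Schramm \cite{HPPS} showed that every invariant two-colour matching in the plane has infinite mean edge length. Holroyd, Janson and W\"astlund \cite{HJW} studied matchings that locally minimize the sum of the $p$-th powers of the lengths, and the limit $p=\infty$, which they call altruistic. They constructed invariant ones in the plane for $p<1$, and pointed to $p=1$ and $p=\infty$ as particularly interesting open cases. Huesmann, Mattesini and Otto \cite{HMO1,HMO2} proved that there are none for $1<p<\infty$. Their argument uses a cost that charges every edge. Condition \eqref{icm} gives no such energy, so we must show in another way that the transport cannot hide in a sparse set of very long edges.

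\subsection{Outline of the approach.}
Both theorems follow from a local statement. For large $R$ put
\[
\Omega=B(0,1000R),\qquad T=\ln R,\qquad L=\ln T.
\]
Let $\mu'$ be a Poisson process of intensity one. Let $\mu$ be either an independent copy of $\mu'$, or a deterministic absolutely continuous measure whose total variation distance from the Lebesgue measure on $\Omega$ is at most $1$. A \emph{local plan} is a Radon measure $\pi$ on $\R^2\times\R^2$ which satisfies \eqref{icm}, whose marginals agree with $\mu$ and $\mu'$ on $\Omega$, and whose edges meeting $\Omega$ have length at most $T^{3/4}L$.

\begin{theorem}\label{local}
There is an event, determined by the points in $\Omega$, whose probability tends to one as $R\to\infty$ (uniformly in $\mu$) and on which every local plan satisfies
\[
\pi\big(\{(x,y):x\in\Omega,\ |x-y|\ge T^{3/4}L^{-8}\}\big)\ge cR^2 .
\]
\end{theorem}

The proof follows the net flux of $\pi$ from the scale $R$ downwards. By \eqref{icm}, an edge of length $t$ lies on a \emph{wall}: a curve across which $\pi$ pushes at least as much mass as edges shorter than $t$ could carry. At each scale such edges have a deterministic capacity $\tau$ per unit length. It bounds the flux in every direction where no longer edges are present. We show that along a wall it is attained, up to an error of about $\tau^{-1/3}$.

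This has two consequences. First, the stream function of the flux is close to an $\infty$-harmonic function. By the regularity theorem of Evans and Savin \cite{ES}, the flux then changes little from one scale to the next. Second, the magnitude of the flux is almost constant along its walls, so the fluctuations of the sample must be absorbed by changing its direction. This raises the average magnitude by about $\tau^{-1/3}$ at every scale. A martingale argument shows that these gains add up to nearly $T^{3/4}$ at most points.

Section \ref{sec:walls} constructs the walls, and Section \ref{sec:flux} estimates the flux across them. Section \ref{sec:scales} compares successive scales, and Section \ref{sec:proofs} proves the theorems. Two deterministic results are proved in the Appendix.

\subsection{Preliminaries and notation.}
The letters $c,C$ denote universal positive constants, and $R$ is always assumed large. We write $A^h$ for the open $h$-neighborhood of $A$, $|A|$ for its area, $v^\perp=(-v_2,v_1)$, and $\xi=\mu-\mu'$. The largest length of an edge meeting $\bar B(x,r)$ is $S(x,r)$. We use the scales
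\[
\ell_i=Rk^{-i},\qquad k=\lceil T^{100}\rceil .
\]
All scales that occur are at least $\exp(T^{1/50})$, and all balls lie in $B(0,200R)$. Let $N$ be the largest index with $\ell_N\ge\exp(T^{1/25})$. Then $N\sim T/(100L)$.

For $a\ne b$ let $H$ be the closed half-plane to the left of the line from $a$ to $b$. Put $\chi_{ab}(x,y)=\charf_H(y)-\charf_H(x)$ if $[x,y]$ meets $[a,b)$, and $\chi_{ab}(x,y)=0$ otherwise. The \emph{flux} across $[a,b]$ is
\[
F(a,b)=\int\chi_{ab}\,d\pi ,\qquad F(a,a)=0 .
\]
Define the vector measure $J$ by $\int\varphi\cdot dJ=\iint_0^1\varphi(x+s(y-x))\cdot(y-x)\,ds\,d\pi$. Then $\int\phi\,d\xi=-\int\nabla\phi\cdot dJ$ for smooth $\phi$ supported in $\Omega$.

Let $\Phi_i$ be the convolution of the uniform densities on the balls $B(0,\ell_j)$, $j\ge i$. It is radial, log-concave, bounded by $\ell_i^{-2}$ and supported in $B(0,2\ell_i)$. The fields $J_i=J*\Phi_i$ satisfy
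\begin{equation}\label{mean}
J_i(x)=\fint_{B(x,\ell_i)}J_{i+1}.
\end{equation}
On each line, $\Phi_i$ is a superposition of indicators of intervals. Hence, for $q,e\ge0$,
\begin{equation}\label{chords}
\begin{gathered}
\text{if } F(a,b)\le p\cdot(b-a)^\perp+q|a-b|+e\ \text{ for all }a,b\in B(x,2\ell_i),\\
\text{then } |J_i(x)-p|\le q+Ce/\ell_i .
\end{gathered}
\end{equation}
A measure $m$ is \emph{$h$-uniform} in a ball if $|A|\le m(A^h)$ and $m(A)\le|A^h|$ for all Borel subsets $A$ of the ball.

\begin{lemma}\label{basic}
With probability $1-o(1)$, for $m=\mu,\mu'$ and all (possibly degenerate) triangles $\Delta\subset\Omega$,
\begin{equation}\tag{E1}
\big|m(\Delta)-|\Delta|\big|\le C\big(\sqrt{T|\Delta|}+T\big).
\end{equation}
On this event the following hold for every local plan.
\begin{enumerate}
\item[(a)] $|F(a,b)|\le CS(|a-b|+S)$ if $S\in[T^{1/2},T]$ bounds the lengths of the edges meeting $[a,b]$.
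\item[(b)] $|F(a,b)+F(b,c)+F(c,a)|\le|\xi(\Delta)|+CT^2$, where $\Delta$ is the triangle $abc$.
\item[(c)] $|F(a,b)-F(a',b')|\le CT\sqrt{sr}$ if $|a-a'|,|b-b'|\le s$, $|a-b|\le r$ and $T\le s\le r$.
\item[(d)] $|F(a,b)-\int_{[a,b]}J_{i+1}\cdot\vec n|\le T^{-40}\ell_i$ if $|a-b|\le2\ell_i$. Here $\vec n$ is the left normal.
\item[(e)] In each ball of radius $r\in[T^{0.6},R]$, both $\mu$ and $\mu'$ are $h$-uniform with $h=CT^{1/2}\ln r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bernstein's inequality and a union bound give (E1) for triangles with vertices on a grid of mesh $R^{-2}$. They also bound by $CT$ the mass of the $2R^{-2}$-neighborhoods of their sides. This gives (E1) for all triangles.

Edges crossing $[a,b]$ start in $[a,b]^{2S}$, which gives (a). In (b), an edge that avoids the vertices and has no endpoint on a side contributes $\pm(\charf_\Delta(y)-\charf_\Delta(x))$. The other edges have mass at most $CT^2$. Part (c) follows from (a), (b) and (E1). The integral in (d) equals $\int F(a+v,b+v)\Phi_{i+1}(v)\,dv$, so (c) gives (d).

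For (e), enclose the ball well inside a square of side $O(r)$, and subdivide it dyadically down to side $C\sqrt T$. Average $m$ over the squares of each generation. On squares of side $s$ the density is $1+O(\sqrt T/s)\in[\frac12,2]$. By \cite[Theorem 1.2]{GTS}, two densities in $[\frac12,2]$ of equal mass on a square of side $s$ are at $d_\infty$-distance at most $Cs$ times their uniform distance. So consecutive generations are at distance at most $C\sqrt T$, and so are $m$ and the finest generation. Finally, a dilation that moves points by $O(\sqrt T)$ turns the coarsest density into $1$.
\end{proof}

\section{Traps and walls.}\label{sec:walls}
This section is deterministic. A \emph{$t$-trap} is a union $U$ of open discs of radius $t$ such that $B(y,t)\subset U$ for every edge $(x,y)$ with $x\in U$. Traps are the obstructions in Hall's marriage theorem.

\begin{lemma}\label{trap}
If $\pi$ satisfies \eqref{icm}, then every edge of length at least $t$ meets the boundary of a $t$-trap.
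\end{lemma}

\begin{proof}
Let $(x_0,y_0)$ be the edge. Let $U$ be the union of the discs $B(y_m,t)$ over all chains of edges $(x_0,y_0),\dots,(x_m,y_m)$ with $|x_{i+1}-y_i|<t$. This is a trap containing $y_0$. It does not contain $x_0$, since a chain would then close up and violate \eqref{icm}.
\end{proof}

Given a $t$-trap $U$, put $V=\{y:B(y,t)\subset U\}$ and $d=\dist(\cdot,V)$. Then $U=\{d<t\}$, and every edge that starts in $U$ ends in $V$. For $h>0$ put
\[
E=\{d\le h\},\qquad\mathcal B=\{h<d<t-h\},\qquad E'=\{d\ge t-h\}.
\]

\begin{lemma}\label{volume}
Let $z\in\partial U$ and $10h\le t\le S\le r/10$. Suppose that the marginals $\mu,\mu'$ of $\pi$ are $h$-uniform in $B(z,4r)$, and that the edges meeting this ball have length at most $S$. Then:
\begin{enumerate}
\item[(i)] $|\mathcal B\cap G|\le\min\{|E\cap G'|,|E'\cap G'|\}$ for Borel $G\subset B(z,3r)$, where $G'=G^{S+2h}\setminus G$;
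\item[(ii)] $|\mathcal B\cap B(z,r)|\ge ct^2r/S$;
\item[(iii)] $\int_{\{x\in B(z,3r)\}}|x-y|\,d\pi\ge(ct^2/S-Ch)r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
|(E\cup\mathcal B)\cap G|\le\mu(U\cap G^h)\le\mu'(V\cap G^{S+h})\le|E\cap G^{S+2h}| .
\]
Edges ending outside $V$ start outside $U$, so likewise $|(E'\cup\mathcal B)\cap G|\le|E'\cap G^{S+2h}|$. This proves (i).

A disc of radius $t/4$ centered on $\{d=t/2\}$ lies in $\mathcal B$, and $B(z,t)$ contains such a disc. Apply (i) to $G=B(z,2mS)$ for $m=1,2,\dots$. Each annulus $G'$ meets both $E$ and $E'$, so it contains a point where $d=t/2$. The corresponding discs are disjoint, which gives (ii).

For (iii), take $G=B(z,r')$ with $r'\in[r,2r]$. Let $n(r')$ be the mass of the edges that start in $G^h$ and end outside it. Then
\[
|(E\cup\mathcal B)\cap G|\le\mu'(V\cap G^h)+n(r')\le|E\cap G^{2h}|+n(r').
\]
So $n(r')\ge ct^2r/S-Chr$ by (ii). Now integrate in $r'$.
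\end{proof}

When no nearby edge is much longer than $t$, a trap is locally flat. The proof is in Appendix \ref{appA}.

\begin{proposition}\label{flat}
For every $\delta_0>0$ there is $\Lambda\ge1/\delta_0$ such that the following holds with $\veps=\Lambda^{-2}$. Let $U$ be a $t$-trap and $z\in\partial U$. Suppose that the marginals are $\veps t$-uniform in $B(z,t/\veps)$, and that $S(z,t/\veps)\le(1+\veps)t$. Then there is a half-plane $H$ with $z\in\partial H$ such that $U$ and $H$ agree on $B(z,\Lambda t)\setminus(\partial H)^{\delta_0\Lambda t}$.
\end{proposition}

Let $\varphi$ be a fixed radial mollifier, dilated so that its support is $\bar B(0,\Lambda t/100)$. Put $\tilde U=\{\charf_U*\varphi>\frac12\}$. We call $\Gamma=\partial\tilde U$ the \emph{wall} of $U$. Both $\Gamma$ and $U\triangle\tilde U$ lie within $\Lambda t/100$ of $\partial U$. Near a point where Proposition \ref{flat} applies, $\charf_U*\varphi$ is $C\delta_0$-close in $C^1$ to $\charf_H*\varphi$, on the scale $\Lambda t$.

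We now fix a small universal $\delta_0\le10^{-4}$. This fixes $\Lambda$ and $\veps$. By the implicit function theorem, the following hold wherever Proposition \ref{flat} applies.
\begin{enumerate}
\item[(W1)] For $p\in\Gamma$, the set $\Gamma\cap B(p,\Lambda t/4)$ is a single, nearly straight $C^1$ arc. We orient it so that $\tilde U$ is on its left.
\item[(W2)] The sets $\partial U$ and $U\triangle\tilde U$ lie within $\Lambda t/1000$ of $\Gamma$.
\end{enumerate}

\section{The flux across a segment.}\label{sec:flux}

\subsection{The capacity.}
For $0<t\le T$, $2T\le w\le4|a-b|$ and $1\le M\le200$ define
\[
W_t(a,b;w,M)=\inf\Big\{\int g\,d\mu'-\int f\,d\mu\Big\}.
\]
The infimum is over functions $g$ and Borel functions $f$ that are bounded by $M$, vanish outside $[a,b]^w$, and satisfy
\begin{equation}\label{dual}
g(y)-f(x)\ge\chi_{ab}(x,y)\quad\text{whenever }|x-y|<t .
\end{equation}
If $\mu$ is deterministic, we replace it by the Lebesgue measure in this definition. This changes $W_t$ by at most $M$, which is absorbed in all the errors below.

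The variable $W_t$ is nondecreasing in $t$, and its law depends on $a,b$ only through $|a-b|$. Adding a point changes it by at most $M$, and only points in $[a,b]^w$ matter. For functionals of a Poisson process with these two properties, Wu's inequality \cite{Wu} gives
\begin{equation}\label{conc}
\mathbb P\big(|W_t-\E W_t|\ge s\sqrt{w|a-b|}\big)\le2e^{-cs^2},\qquad0\le s\le\sqrt{w|a-b|}.
\end{equation}
The \emph{capacity} at scale $\ell_i$ is the nondecreasing function
\[
\tau_i(t)=\E W_t(0,\ell_{i+5}e_1;\ell_{i+6},200)/\ell_{i+5}.
\]

\begin{lemma}\label{cap}
\begin{enumerate}
\item[(i)] $\tau_i(t)\le3t$.
\item[(ii)] If $j\ge i+7$ and $w\le4\ell_j$, then $\E W_t(0,\ell_je_1;w,20)\ge\tau_i(t)\ell_j$.
\item[(iii)] If $t'-t\ge T^{0.55}$, then $\tau_i(t')\ge\tau_i(t)+c(t'-t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $f=0$ and $g=\charf_{[a,b]^t}$. For (ii), cut $[0,\ell_{i+5}e_1]$ into segments of length $\ell_j$ and add up admissible pairs for them. At most $10$ of the supports overlap at any point.

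For (iii), let $(f,g)$ be admissible at level $t'$. Put $g'(y)=\sup_{|x-y|<t}(f(x)+\chi_{ab}(x,y))$. Then $f\le g'\le g$, so $(f,g')$ is admissible at level $t$. Consider a column of squares of side $(t'-t)/3$, perpendicular to $[a,b]$ and crossing it at distance at least $3T$ from its ends. In this column \eqref{dual} implies
\[
(g-\charf_H)(y)\ge(g'-\charf_H)(y')\quad\text{for }|y-y'|\le t'-t .
\]
Put $m_Q=\sup_Q(g'-\charf_H)$. Then $g-g'\ge(m_{Q'}-m_Q)_+$ on $Q$, where $Q'$ is the next square towards the right side of $[a,b]$. Along the column $m_Q$ goes from $-1$ to $0$, so these lower bounds add up to at least $1$. With probability $1-o(1)$ all the squares meeting $[a,b]^w$ have $\mu'$-mass at least half their area. Summing over the columns then gives $W_{t'}\ge W_t+c(t'-t)|a-b|$.
\end{proof}

\subsection{Probabilistic estimates.}
A \emph{net of mesh $s$} is a family of oriented segments of a given length such that every segment of that length, in the region considered, has its endpoints within $s$ of those of a member. We take nets of the natural polynomial size. A \emph{frame} is a positively oriented orthonormal coordinate system with origin in $\mathbb Z^2$ and axes from a fixed $T^{-10}$-dense set of $O(T^{10})$ directions. Fix a nonzero $\phi_0\in C_c^\infty((0,1)^2)$ with $\int\phi_0\,dx_1\equiv0$. Consider the following two properties.

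\begin{enumerate}
\item[(E2)] For every $i$, every $[a,b]$ in a net of segments of length $\ell_{i+5}$ and mesh $T$, and every $t\le T$,
\[
W_t(a,b;\ell_{i+6},200)\le(\max\{\tau_i(t),-1\}+T^{-10})\,\ell_{i+5}.
\]
\item[(E3)] Take any frame, any $i$ and any power of two $\beta\in[T^{-3},T^3]$. Put $l=T^{-6}\ell_i$, and fill at least half of $Q=[-\ell_i/10,\ell_i/10]^2$ with a fixed array of disjoint $l\times\beta l$ cells $K$. Let $\phi_K$ be $\phi_0$ rescaled to $K$. Then
\[
\sum_K\Big|\int\phi_K\,d\xi\Big|\ge\frac{c\,\ell_i^2}{l\sqrt\beta}.
\]
\end{enumerate}

Finer estimates hold only at most locations. Given $(x,i)$, put $s_j=C_0(L^2+|j-i|L)^{1/2}$, where $C_0$ is a large constant. We call $(x,i)$ \emph{good} if the following hold in $B(x,50\ell_i)$.

\begin{enumerate}
\item[(G1)] For $j\ge i-2$, every triangle of diameter at most $\ell_j$ satisfies $|\xi(\Delta)|\le s_j(|\Delta|^{1/2}+\ell_{j+20})$.
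\item[(G2)] Let $j\ge i+7$, let $[a,b]$ belong to a net of segments of length $\ell_j$ and mesh $\ell_{j+1}$, and let $w/\ell_j\in[T^{-2},4]$ be a power of two. Then $W_t=W_t(a,b;w,20)$ satisfies $W_t\ge\E W_t-s_j\sqrt{w\ell_j}$ for all $t\le T$ with $\E W_t\ge0$.
\end{enumerate}

Let $x_0=0$, and let $x_{i+1}$ be uniform in $B(x_i,\ell_i)$. This walk is independent of the points.

\begin{lemma}\label{event}
With probability $1-o(1)$, properties {\rm(E1)--(E3)} hold, and so does the following.
\begin{enumerate}
\item[(E4)] Given the points, with probability at least $9/10$ all the pairs $(x_i,i)$, $i\le N$, are good.
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce (E2) and (G2) to finitely many levels $t$. Take the $O(T^{12})$ levels at which $\E W_t/|a-b|$ passes a multiple of $T^{-11}$ in $[-1,3T]$, and the level $T$. By monotonicity it suffices to control $W_t$ and its one-sided limits at these levels. Inequality \eqref{conc} applies to all of them.

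Each of the $e^{O(T)}$ inequalities needed for (E2) fails with probability at most $2\exp(-ckT^{-20})$. In (E3) there are at least $cT^9$ independent terms, and each exceeds $cl\sqrt\beta$ with probability at least $c$. So each of the $e^{O(T)}$ inequalities in (E3) fails with probability at most $\exp(-cT^9)$.

Fix $(x,i)$. At scale $\ell_j$, (G2) involves $k^{2|j-i|+C}$ inequalities, and each fails with probability at most $2\exp(-cs_j^2)$.

For (G1), approximate $\Delta$ by triangles $\Delta_m$ with vertices on grids of mesh $2^{-m}\ell_{j+40}$, until the mesh is about $1/\ell_j$. There are at most $k^{2|j-i|+C}2^{Cm}$ pairs $(\Delta_m,\Delta_{m+1})$, and $|\Delta_m\triangle\Delta_{m+1}|\le C2^{-m}\ell_{j+20}^2$. Put $s=s_j/C$. By Bernstein's inequality, outside probability $\exp(-cs_j^2)$ we have $|\xi(\Delta_0)|\le s(|\Delta_0|^{1/2}+s)$ and
\[
|\xi(\Delta_{m+1})-\xi(\Delta_m)|\le C(s+\sqrt m)2^{-m/2}\ell_{j+20}+C(s^2+m)
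\]
for all choices. The last remainder is $O(T)$ by (E1). Summing over $m$ gives (G1).

Thus the probability that (E1) holds and $(x,i)$ is not good is at most $e^{-cL^2}$. Fubini's theorem and Markov's inequality give (E4).
\end{proof}

From now on we work on this event and fix a local plan. If $\mu$ is a Poisson process, we also assume that all distances between points are distinct. In either case, the edges of any given length have total mass at most $1$.

\subsection{The upper bound on the flux.}

\begin{proposition}\label{upper}
Let $r\ge\ell_{i+3}$ and $S(y,r)\le t\le T$. Then $\tau_i(t)\ge-T^{-9}$, and
\[
|F(a,b)|\le(\tau_i(t)+T^{-9})|a-b|+\ell_{i+4}\qquad\text{for }a,b\in B(y,r-\ell_{i+4}).
\]
If $j\in\{i,i+1\}$ and $r\ge3\ell_j$, then $|J_j(y)|\le\tau_i(t)+T^{-8}$.
\end{proposition}

\begin{proof}
Let $[a,b]$ be a segment of the net in (E2) with $[a,b]^{\ell_{i+6}}\subset B(y,r)$. Edges that miss this set contribute zero to both sides of \eqref{dual}. The others are shorter than $t$, apart from a mass of at most $1$. Integrating \eqref{dual} against $\pi$ gives $F(a,b)\le W_t+C$.

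By (E2) and Lemma \ref{basic}(c), every segment of length $\ell_{i+5}$ in $B(y,r-\ell_{i+4})$ has flux at most $(\max\{\tau_i(t),-1\}+2T^{-10})\ell_{i+5}$. Using both orientations shows that $\tau_i(t)\ge-T^{-9}$. Cut a general segment into such segments, and bound the remainder by Lemma \ref{basic}(a). The last assertion follows from \eqref{chords}.
\end{proof}

The randomness of the points prevents the flux from being too rigid.

\begin{lemma}\label{rigid}
In any frame let $J_{i+1}=(u_1,u_2)$, and let $Q$ be as in {\rm(E3)}. Suppose that $\fint_Q|u_2-\bar u(x_2)|\le\eta$ for some function $\bar u$ and some $\eta\in[T^{-1},T]$. Then $\fint_Q|u_1|\ge c/\eta$.
\end{lemma}

\begin{proof}
Choose the signs in $\phi=\sum_K\pm\phi_K$ so that $\int\phi\,d\xi=-\int\nabla\phi\cdot dJ$ is the sum in (E3). Replacing $J$ by $J_{i+1}$ changes this by at most $C\ell_{i+1}\|\nabla^2\phi\|_\infty T\ell_i^2\le T^{-80}\ell_i$, which is negligible. Also $\int\bar u(x_2)\,\partial_2\phi=0$. Therefore
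\[
c\le\beta^{1/2}\fint_Q|u_1|+\beta^{-1/2}\eta .
\]
Take $\beta$ to be a large multiple of $\eta^2$.
\end{proof}

As a first application we get a local form of the lower bound of \cite{LS}.

\begin{lemma}\label{LS}
If $n\ge1$ and $S(y,4\ell_i)\le t\le T$, then $\tau_{i+n}(t)\ge cn^{3/4}-1$. In particular $3S(y,4\ell_i)\ge cn^{3/4}-1$.
\end{lemma}

\begin{proof}
Put $A=|J_i(y)|\le CT$ and $\eta=c_0(1+A)^{-1/3}$. Suppose that $|J_{i+1}|\le A+\eta$ on $B(y,\ell_i)$. Take a frame whose origin is closest to $y$ and whose second axis is closest to the direction of $J_i(y)$. By \eqref{mean}, the nonnegative function $A+\eta-u_2$ has average at most $2\eta$ on the ball. Moreover $u_1^2\le2(A+\eta)(A+\eta-u_2)$. Hence
\[
\fint_Q|u_2-A|\le C\eta,\qquad\fint_Q|u_1|\le C\sqrt{(1+A)\eta}.
\]
For small $c_0$ this contradicts Lemma \ref{rigid}. So $|J_{i+1}|>A+\eta$ somewhere in the ball. Iterating, we find a point of $B(y,2\ell_i)$ where $|J_{i+n}|\ge cn^{3/4}$. Now apply Proposition \ref{upper} and Lemma \ref{cap}(i).
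\end{proof}

\subsection{The lower bound along a wall.}

\begin{proposition}\label{lower}
Let $(x,i)$ be good, with $i\le N$. Let $B(y,r)\subset B(x,10\ell_i)$ with $r\ge\ell_{i+3}$, and put $t=S(y,r)$ and $\tau=\tau_i(t)$. Assume that
\[
t\ge T^{0.6},\qquad\tau\ge T^{1/40},\qquad S(x,50\ell_i)\le(1+\veps)t .
\]
Then there is an oriented arc in $\bar B(x,40\ell_i)$, with both ends on the boundary circle, which meets $B(y,2r)$ and along which
\begin{equation}\label{wall}
F(a,b)\ge(\tau-L^3\tau^{-1/3})|a-b|-\ell_{i+4}\qquad\text{whenever $a$ precedes $b$.}
\end{equation}
\end{proposition}

\begin{proof}
A longest edge meeting $\bar B(y,r)$ meets the boundary of a $t$-trap $U$. By Lemma \ref{basic}(e), Proposition \ref{flat} applies at every point of $\partial U\cap B(x,49\ell_i)$. Let $\Gamma_0$ be a component of the wall that meets $B(y,2r)$. All the arcs below lie in $\Gamma_0\cap\bar B(x,40\ell_i)$.

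For $j\ge i+7$, a \emph{$j$-piece} is an arc $\gamma$ from a point $a$ to the first later point $b$ at distance $\ell_j$ from $a$, such that the winding number of the closed curve $\gamma+[b,a]$ is everywhere at most $3$ in absolute value.

\emph{Step 1: the flux across a piece.} Let $w$ be as in (G2), and let $\gamma\subset[a,b]^{w/2}$ be a $j$-piece. Suppose that $\tau'\ge0$ and $\tau'=\tau_{i'}(t)$ for some $i'\le j-7$. We claim that
\begin{equation}\label{piece}
F(a,b)\ge\tau'\ell_j-2s_j\sqrt{w\ell_j}.
\end{equation}
Note that the choice $w=4\ell_j$ is always allowed.

Let $[a',b']$ be the corresponding segment of the net, and put $\mathcal Z=([a,a']\cup[b,b'])^{\Lambda t}$. Let $\omega_0$ be the winding number of $[a',a]+\gamma+[b,b']+[b',a']$, so that $|\omega_0|\le5$. Across $\gamma$ it jumps as $\charf_{\tilde U}$ does, and across $[a',b']$ as $-\charf_H$ does. We extend it to the curves accordingly. Put
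\[
\omega=\omega_0+(\charf_U-\charf_{\tilde U})\charf_{\gamma^{\Lambda t/20}} .
\]
By (W1) and (W2), for $v\notin\mathcal Z$ and $|u-v|\le2t$,
\[
\chi_{a'b'}(u,v)+\omega(v)-\omega(u)=\tilde\chi(u,v):=(\charf_U(v)-\charf_U(u))\,\charf_{\gamma^{\Lambda t/10}}(v).
\]
Define $f=-\omega$. Define $g=20$ on $\mathcal Z$, and $g(v)=-\omega(v)+\sup_{|u-v|<t}\tilde\chi(u,v)$ elsewhere. This pair is admissible for $W_t(a',b';w,20)$.

Now let $(u,v)$ be an edge with $v\notin\mathcal Z$. If $u\in U$, then $B(v,t)\subset U$, and both $\tilde\chi(u,v)$ and the supremum vanish. If $u\notin U$, then $\tilde\chi(u,v)$ is at least the supremum. In both cases $g(v)-f(u)\le\chi_{a'b'}(u,v)$. Integrating against $\pi$ gives
\[
W_t(a',b';w,20)\le F(a',b')+C\mu'(\mathcal Z)+C\le F(a',b')+CT\ell_{j+1}.
\]
The claim follows from (G2), Lemma \ref{cap}(ii) and Lemma \ref{basic}(c).

\emph{Step 2: adding up pieces.} Suppose that every $j$-piece has flux at least $(\tau'-\eta)\ell_j$, where $0\le\eta\le\tau'/4$ and $CLs_j\le\tau'\le3T$ with $C$ large. Follow $\Gamma_0$ from $a$ to $b$, along a stretch of diameter at most $k^8\ell_j$. If $\Gamma_0$ is closed and has diameter at least $k\ell_j$, the stretch may go around it repeatedly. Put $p_0=a$, and let $p_{m+1}$ be the first point after $p_m$ at distance $\ell_j$ from it. We end the sequence with $b$. Let $\mathsf P$ be the length of this polygon, and put $\mathsf D=\mathsf P-|a-b|$.

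Every step other than the first and the last is a $j$-piece. To see this, follow the wall backwards from $p_m$ to its first point $q$ on $\partial B(p_m,\ell_j)$. The arc from $q$ to $p_{m+1}$ is a simple cross-cut of this disc. The arc from $q$ to $p_m$ is a simple cross-cut of the convex set $B(p_m,\ell_j)\cap B(p_{m-1},\ell_j)$. A simple cross-cut of a convex set, closed by its chord, has winding numbers in $\{-1,0,1\}$. The winding number of our step is the difference of these two, corrected by that of a triangle.

Assume for now that there are at most $k^9$ steps. Merge the sides of the polygon in consecutive pairs, and repeat until only $[a,b]$ is left. This takes at most $CL$ rounds. Each merger produces a triangle of area at most $\mathsf p^{3/2}\mathsf d^{1/2}$. Here $\mathsf p$ is the length of the part of the original polygon that it spans, and $\mathsf d$ is the excess of $\mathsf p$ over the new side. In each round $\sum\mathsf p\le\mathsf P$ and $\sum\mathsf d\le\mathsf D$. By Lemma \ref{basic}(a),(b), property (G1) and H\"older's inequality,
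\[
F(a,b)\ge(\tau'-\eta)\mathsf P-CLs_j\mathsf P^{3/4}\mathsf D^{1/4}-CT\ell_j .
\]
Put $\eta'=C(Ls_j)^{4/3}\tau'^{-1/3}$, which is at most $\tau'/4$. Young's inequality gives
\begin{equation}\label{polygon}
F(a,b)\ge(\tau'-\eta-\eta')|a-b|+\tfrac14\tau'\mathsf D-CT\ell_j .
\end{equation}
In particular, the first $k^9$ steps of a stretch would carry a flux of at least $k^9\ell_j/2$. But Lemma \ref{basic}(a) bounds this flux by $CTk^8\ell_j$. So there are always fewer than $k^9$ steps, and \eqref{polygon} holds for every stretch.

\emph{Step 3: $\Gamma_0$ is not a closed curve in $\bar B(x,40\ell_i)$.} Suppose it is, and first let its diameter be at most $\exp(T^{1/20})$. Then Lemma \ref{volume} applies around it with $h=CT^{0.55}$ and $S=2t$. Let $G$ be the $\Lambda t/20$-neighborhood of the region that it encloses. By (W1) and (W2), the discs of radius $t$ centered in $G'$ either all lie in $U$ or all miss $U$. So $G'$ misses $E'$ or $E$. But $|\mathcal B\cap G|>0$, contrary to Lemma \ref{volume}(i).

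For larger diameter, let $j\ge i+7$ be the least index such that $k\ell_j$ is at most the diameter. If $j-i\le L^{10}$, take $\tau'=\tau$. Otherwise take $\tau'=\tau_{j-7}(t)$, which is at least $c(j-i)^{3/4}$ by Lemma \ref{LS} in $B(y,4\ell_{i+4})$. In both cases $\tau'/(Ls_j)$ is large. By Step 1, Step 2 applies with $\eta=4s_j$. Going around $\Gamma_0$ often enough contradicts the bound on the number of steps.

Hence $\Gamma_0$ contains an arc through $B(y,2r)$ with both ends on $\partial B(x,40\ell_i)$.

\emph{Step 4: improving the error.} Let $i+7\le j\le i+7+\lceil L\rceil$, so that $s_j\le CL$. Let $m_j\ge0$ be the least number such that all $j$-pieces have flux at least $(\tau-m_j\tau^{-1/3})\ell_j$. By Step 1, $m_j\tau^{-1/3}\le CL$.

Consider a $(j-1)$-piece, and subdivide it as in Step 2, with $\tau'=\tau$. Put $\zeta^2=C(m_j+L^{8/3})\tau^{-4/3}$, so that $T^{-1}\le\zeta=o(1)$. If $\mathsf D\ge\zeta^2\ell_{j-1}$, then \eqref{polygon} gives $F(a,b)\ge\tau\ell_{j-1}$. Otherwise the polygon lies in a thin ellipse with foci $a,b$, and the piece lies within $C\zeta\ell_{j-1}$ of its chord. Then \eqref{piece} gives $F(a,b)\ge(\tau-CL\sqrt\zeta)\ell_{j-1}$. Thus
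\[
m_{j-1}\le CL(m_j+L^{8/3})^{1/4}\le\max\{m_j^{2/3},L^{8/3}\}.
\]
Since $m_j\le T$ at the finest scale, we get $m_{i+7}\le L^{8/3}$. Now \eqref{polygon} with $j=i+7$ gives \eqref{wall}.
\end{proof}

\section{The flux at successive scales.}\label{sec:scales}
Put
\[
S_i(x)=S(x,10\ell_i),\qquad Z_i(x)=\tau_i(S_i(x)),\qquad\bar Z_i(x)=\max\{Z_i(x),T^{1/20}\}.
\]
Then $Z_i\le3T^{3/4}L$. We call $(x,i)$ \emph{balanced} if $S(x,50\ell_i)\le(1+\veps/3)S_i(x)$. We call it \emph{calm} if it is good and balanced, $S_i(x)\ge T^{0.7}$, and $Z_i(x)\le\veps_1S_i(x)$. Here $\veps_1$ is a small universal multiple of $\veps$.

Let $(x,i)$ be calm, and let $B(y,r)\subset B(x,10\ell_i)$ with $r\ge\ell_{i+3}$. Then $\tau_i(S(y,r))\ge-1$ by Proposition \ref{upper}, so Lemma \ref{cap}(iii) forces
\begin{equation}\label{levels}
S_i(x)\le(1+\veps/3)\,S(y,r).
\end{equation}
Therefore Proposition \ref{lower} applies to every such ball whose capacity is at least $T^{1/40}$. Also $(x',i+1)$ is balanced for every $x'\in B(x,\ell_i)$.

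\subsection{The flux changes slowly.}
The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{harm}
There is a universal $\alpha\in(0,1]$ with the following property. Let $\psi$ be $1$-Lipschitz on the closed unit disc $B$. Suppose that whenever $a,b\in B$, $|a-b|=\kappa$, $|\psi(a)-\psi(b)|\ge q\kappa\ge0$ and $\bar B(a,l)\subset B$, we have
\[
\max_{\bar B(a,l)}\psi\ge\psi(a)+ql-K\kappa,\qquad\min_{\bar B(a,l)}\psi\le\psi(a)-ql+K\kappa .
\]
If $\kappa$ is small enough in terms of $K$, then there is $p\in\R^2$ such that
\[
|\psi(a)-\psi(0)-p\cdot a|\le C\vartheta^{1+\alpha}\qquad\text{for }|a|\le\vartheta:=\kappa^{1/12}.
\]
\end{lemma}

Put $\delta=\alpha/1000$.

\begin{proposition}\label{slow}
Let $(x,i)$ be calm, with $i<N$, and let $x'\in B(x,\ell_i)$. Write $Z=Z_i(x)$, $\bar Z=\bar Z_i(x)$, $Z'=Z_{i+1}(x')$ and $X=J_{i+1}(x')$. Then:
\begin{enumerate}
\item[(a)] $|J_{i+2}-X|\le T^{-\delta}\bar Z$ on $B(x',\ell_{i+1})$.
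\end{enumerate}
If $(x',i+1)$ is good, then also:
\begin{enumerate}
\item[(b)] $|X|-1\le Z'\le|X|+T^{-\delta}\bar Z$;
\item[(c)] $Z'\le Z+2L^3Z'^{-1/3}$ provided that $Z'\ge T^{1/20}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa=T^{-1/50}$, $y\in B(x,2\ell_i)$ and $r'\in[\ell_{i+2},\ell_i]$. On the unit disc put
\[
\psi_0(a)=F(y,y+r'a)/(\bar Zr').
\]
By Lemma \ref{basic}(b) and (G1), the difference $\psi_0(b)-\psi_0(a)$ is within $CL/\bar Z\le\kappa^2$ of $F(y+r'a,y+r'b)/(\bar Zr')$. By Proposition \ref{upper}, $|\psi_0(a)-\psi_0(b)|\le|a-b|+3\kappa^2$. So $\psi(a)=\inf_b(\psi_0(b)+|a-b|)$ is $1$-Lipschitz and within $3\kappa^2$ of $\psi_0$.

We check the hypothesis of Lemma \ref{harm}. It is trivial unless $q$ and $l$ exceed a large multiple of $\kappa$. In that case, apply Proposition \ref{upper} to the ball of radius $2\kappa r'$ about $y+r'a$. The longest edge $t$ meeting this ball satisfies
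\[
\tau_i(t)\ge(q-C\kappa)\bar Z\ge T^{1/40}.
\]
Proposition \ref{lower} gives an arc which, in the rescaled disc, passes within $4\kappa$ of $a$. Follow it forwards and backwards until it reaches $\partial B(a,l)$. Then \eqref{wall} gives the two required inequalities, with a universal $K$.

We apply the lemma with $r'=r/\vartheta$. For every $y\in B(x,2\ell_i)$ and $r\in[\ell_{i+2},30\ell_{i+1}]$ we obtain a vector $p(y,r)$ such that
\begin{equation}\label{affine}
|F(a,b)-p(y,r)\cdot(b-a)^\perp|\le C\vartheta^\alpha\bar Zr\qquad\text{for }a,b\in B(y,r).
\end{equation}
The vectors of two nested balls with comparable radii differ by at most $C\vartheta^\alpha\bar Z$. For $y\in B(x',\ell_{i+1})$, a chain of $O(L)$ such balls joins $B(y,2\ell_{i+2})$ to $B(x',30\ell_{i+1})$. By \eqref{chords}, both $J_{i+2}(y)$ and $X$ are within $CL\vartheta^\alpha\bar Z$ of $p(x',30\ell_{i+1})$. Since $\vartheta=T^{-1/600}$, this proves (a).

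The first inequality in (b) is Proposition \ref{upper}. The second is trivial if $Z'<T^{1/40}$. Otherwise, Proposition \ref{lower} applies to $(x',i+1)$ and the ball $B(x',10\ell_{i+1})$. It gives points $a,b\in B(x',21\ell_{i+1})$ with $|a-b|=\ell_{i+1}$ and
\[
F(a,b)\ge(Z'-L^3Z'^{-1/3})\ell_{i+1}-\ell_{i+5}.
\]
Comparing this with \eqref{affine} gives (b). Comparing it with Proposition \ref{upper} at index $i$ gives (c).
\end{proof}

\subsection{The magnitude of the flux grows.}

\begin{proposition}\label{gain}
In the setting of Proposition \ref{slow}, assume that $(x',i+1)$ is calm and that $\bar Z':=\bar Z_{i+1}(x')\ge\bar Z/2$. Then
\[
\mathsf g:=\fint_{B(x',\ell_{i+1})}|J_{i+2}|-|X|\ge cT^{-1/4}L^{-19/3}.
\]
\end{proposition}

\begin{proof}
Put $r=\ell_{i+1}$ and $u=J_{i+2}$. Take a frame whose origin is closest to $x'$ and whose second axis is closest to the direction of $X$. Let $Q=[-r/10,r/10]^2$. By Proposition \ref{upper}, $|u|\le2\bar Z'$ on $B(x',r)$. Since $u_1^2\le2|u|(|u|-u_2)$, identity \eqref{mean} gives
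\begin{equation}\label{tang}
\fint_{B(x',r)}u_1^2\le4\bar Z'(\mathsf g+T^{-9}).
\end{equation}
If $Z'\le T^{1/20}$, apply Lemma \ref{rigid} with $\bar u=0$ and $\eta=2T^{1/20}$. This gives $\mathsf g\ge cT^{-3/20}$, which suffices.

So assume $Z'>T^{1/20}$, and put $\eta=L^3Z'^{-1/3}$. By Proposition \ref{slow}(a),(b), we have $|u-Z'e_2|=o(Z')$ on $B(x',r)$.

\emph{Step 1: two vertical lines.} By \eqref{tang} we can choose $c_0\in[-r/5,-r/10]$ and $c_1\in[r/10,r/5]$ such that the average of $u_1^2$ on $\{c_m\}\times[-r/2,r/2]$ is at most $CZ'(\mathsf g+T^{-9})$ for $m=0,1$. Let $M_m$ be the Hardy--Littlewood maximal function of $u_1(c_m,\cdot)\charf_{[-r/2,r/2]}$. It is bounded in $L^2$ by a constant times that function.

\emph{Step 2: a one-sided bound.} Let $y\in[c_0,c_1]\times[-r/10,r/10]$, and put $l=c_1-y_1$. We claim that
\begin{equation}\label{onesided}
l\,u_2(y)\le\int_{y_1}^{c_1}u_2(s,y_2)\,ds+Cr\big(\eta+M_1(y_2)^2/Z'\big).
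\end{equation}
This is trivial if $l\le T^{-5}r$, so assume $l>T^{-5}r$. By Proposition \ref{upper}, the level $t=S(y,3\ell_{i+2})$ has $\tau_{i+1}(t)\ge u_2(y)-T^{-8}$. Proposition \ref{lower} gives an arc passing within $6\ell_{i+2}$ of $y$. By Lemma \ref{basic}(c), its later points $b\in B(x',r)$ satisfy
\[
F(y,b)\ge(u_2(y)-C\eta)|b-y|-T^{-30}r .
\]
On the other hand, Lemma \ref{basic}(d) gives $F(y,b)\le Z'(b_1-y_1)+o(Z')|b-y|+T^{-30}r$. Hence $b-y$ makes an angle $o(1)$ with $e_1$ as soon as $|b-y|\ge T^{-10}r$. So the arc reaches a point $b=(c_1,y_2+v)$ with $|v|\le l/2$.

Compare the flux across $[y,b]$ with the flux across the other two sides of the triangle with vertices $y$, $(c_1,y_2)$, $b$. By Lemma \ref{basic}(b),(d) and (G1),
\[
(u_2(y)-C\eta)\Big(l+\frac{v^2}{3l}\Big)\le\int_{y_1}^{c_1}u_2(s,y_2)\,ds+C|v|M_1(y_2)+CL\sqrt{l|v|}+T^{-20}r .
\]
By Young's inequality, the two terms on the right that contain $v$ are together at most
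\[
\frac{Z'v^2}{6l}+Cl\big(M_1(y_2)^2/Z'+L^{4/3}Z'^{-1/3}\big).
\]
The first of these is absorbed by the left side, and \eqref{onesided} follows.

\emph{Step 3: conclusion.} Following the arc backwards gives the analogue of \eqref{onesided} on $[c_0,y_1]$. Let $\bar u(y_2)$ be the average of $u_2(\cdot,y_2)$ on $[c_0,c_1]$. Adding the two inequalities gives
\[
u_2(y)-\bar u(y_2)\le C\eta+C\big(M_0(y_2)^2+M_1(y_2)^2\big)/Z' .
\]
The left side has mean zero in $y_1$, so its $L^1$ norm is twice that of its positive part. By Step 1,
\[
\fint_Q|u_2-\bar u|\le C(\eta+\mathsf g).
\]
If $\mathsf g\ge\eta$ we are done. Otherwise Lemma \ref{rigid} gives $\fint_Q|u_1|\ge c/\eta$. Then \eqref{tang} gives $\mathsf g\ge c/(\eta^2Z')=cL^{-6}Z'^{-1/3}$. Finally, $Z'\le3T^{3/4}L$.
\end{proof}

\section{The matching results.}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{local}]
Fix the points, in the event of Lemma \ref{event}, and fix a local plan. In this proof, probabilities refer only to the walk $(x_i)$. Write $S_i$, $Z_i$, $\bar Z_i$ for the values at $x_i$, and put $Y_i=|J_i(x_i)|$. By Lemma \ref{LS},
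\begin{equation}\label{early}
S_i\ge cT^{3/4}L^{-3/4}\qquad\text{for }i\le N/2 .
\end{equation}
Let $i_0\ge1$ be the first index with $S_{i_0-1}\le(1+\veps/3)S_{i_0}$. Then $i_0\le CL$, and $(x_{i_0},i_0)$ is balanced. Let $I$ be the first index $i\ge i_0$ such that $(x_i,i)$ is not calm or $i=N$. By \eqref{levels}, $(x_I,I)$ is balanced. All the sums below run over $i_0<i<I$.

\emph{Step 1: the fluctuations of $Y$ are small.} Put
\[
\mathsf g_i=\E(Y_{i+1}\mid x_0,\dots,x_i)-Y_i ,
\]
which is nonnegative by \eqref{mean}. Let $\mathcal M$ be the martingale with increments $Y_{i+1}-Y_i-\mathsf g_i$ for $i_0<i<I$, and zero increments otherwise.

Put $\tilde Z_i=\max\{Z_i,T^{3/4-\delta}\}$ for $i<I$, and $\tilde Z_I=\tilde Z_{I-1}$. Put $e_i=\tilde Z_i-Y_i$. Write $\nabla$ for the forward difference in $i$. By Proposition \ref{slow}(a),(b), the quantities $|e_i|$, $|e_{i+1}|$, $|\nabla Y_i|$ and $|\nabla\tilde Z_i|$ for $i_0<i<I$ are all at most
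\[
A:=CT^{3/4-\delta}L .
\]
By Proposition \ref{slow}(c), $\nabla\tilde Z_i\le2L^3T^{-1/4+\delta/3}$. Since $\tilde Z_i$ and $Y_i$ lie in $[0,4T^{3/4}L]$, it follows that
\[
\sum|\nabla\tilde Z_i|\le A',\qquad\E\sum\mathsf g_i\le A',\qquad\text{where }A':=CT^{3/4+\delta/3}L^2 .
\]
Now sum the identity
\[
\nabla(e_i^2)=(\nabla e_i)^2+2e_i(\nabla\tilde Z_i-\mathsf g_i-\nabla\mathcal M_i)
\]
and take expectations. We obtain $\E\sum(\nabla e_i)^2\le A^2+4AA'$. Also $\sum(\nabla\tilde Z_i)^2\le AA'$. Therefore
\[
\E\sum(\nabla\mathcal M_i)^2\le\E\sum(\nabla Y_i)^2\le CAA'\le T^{3/2-\delta/2}.
\]
By Doob's inequality and (E4), with probability at least $1/2$ we have $\max|\mathcal M|\le T^{3/4-\delta/8}$ and all the pairs $(x_i,i)$ are good. We work on this event.

\emph{Step 2: the longest edge at time $I$.} We claim that
\begin{equation}\label{long}
S_I\ge cT^{3/4}L^{-22/3}.
\end{equation}
If $I\le N/2$, this follows from \eqref{early}. Suppose that $I>N/2$. Before time $I$, the quantity $\bar Z_i$ increases by at most $1$ in each step, by Proposition \ref{slow}(c). Each index with $\bar Z_i<\bar Z_{i-1}/2$ lowers it by at least $T^{1/20}$. So there are at most $(3T^{3/4}L+N)T^{-1/20}=o(N)$ such indices. Proposition \ref{gain} applies at all the other indices, and there are at least $N/4$ of them. Hence
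\[
Y_I\ge\sum\mathsf g_i-\max|\mathcal M|\ge cT^{3/4}L^{-22/3}.
\]
Since $Y_I\le Z_I+1\le3S_I+1$, this proves \eqref{long}.

\emph{Step 3: many edges near $x_I$ are long.} Put $r=\ell_I$ and $B=B(x_I,25r)$. We claim that
\begin{equation}\label{mass}
\int_{\{x\in B\}}|x-y|\,d\pi\ge cS_Ir^2 .
\end{equation}
The pair $(x_I,I)$ is good and balanced, and $S_I\ge T^{0.7}$. So either $I=N$ or $Z_I>\veps_1S_I$.

If $I=N$, apply Lemma \ref{volume}(iii) to a trap of the longest edge meeting $\bar B(x_I,10r)$. We take $t=S_I$, $S=2S_I$ and, by Lemma \ref{basic}(e), $h=CT^{0.54}$. This gives \eqref{mass}.

If $Z_I>\veps_1S_I$, Proposition \ref{lower} gives $a,b\in B(x_I,21r)$ with $|a-b|=r$ and $F(a,b)\ge\veps_1S_Ir/2$. By Lemma \ref{basic}(a),(b) and (E1), every translate of this segment by at most $c\veps_1r$ has flux at least $\veps_1S_Ir/4$. Integrating over the perpendicular translates gives \eqref{mass}.

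The edges that start in $B$ have total mass at most $Cr^2$ and length at most $2S_I$. By \eqref{mass}, those of length at least $cS_I$ have mass at least $cr^2$.

\emph{Step 4: conclusion.} For Borel $G$, let $\sigma(G)$ be the mass of the edges that start in $G\cap\Omega$ and have length at least $T^{3/4}L^{-8}$. The point $x_\infty=\lim x_i$ has density $\Phi_0\le R^{-2}$, and $|x_\infty-x_I|\le2r$. By \eqref{long} and Step 3, with probability at least $1/2$ the Hardy--Littlewood maximal function of $\sigma$ is at least $c$ at $x_\infty$. The weak type $(1,1)$ inequality gives $\sigma(\Omega)\ge cR^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The plan $\pi_n$ is optimal for $d_\infty$. By \cite[Theorem 1.1]{GTS}, with probability tending to one all its edges have length $O((\ln n)^{3/4}n^{-1/2})$.

Let $\beta\in(0,1]$ be a H\"older exponent of $\rho$. For large $n$, choose disjoint discs in $D$ of radius $n^{-1/2+\beta/10}$ and total $\nu$-measure at least $1/2$. Dilate the disc centered at $x$ by $(n\rho(x))^{1/2}$, and multiply all masses by $n$. The disc becomes $\Omega$, with $R$ of order $n^{\beta/10}$. On it, $\nu$ has density $1+O(n^{-2\beta/5})$, so its total variation distance from the Lebesgue measure is $O(n^{-\beta/5})$. The law of each sample in $\Omega$ is then within $o(1)$, in total variation, of that of a Poisson process of intensity one. For large $n$ the rescaled plan is a local plan.

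So the event of Theorem \ref{local} holds in each disc with probability $1-o(1)$, uniformly over the discs. By Markov's inequality, with probability tending to one it holds in discs of total $\nu$-measure at least $1/4$. We add up the conclusions in these discs. The extra factor $\ln\ln n$ absorbs the constants in the threshold that depend on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Suppose that such a plan exists. We first show that it is a local plan for all large $R$. As in \cite{HMO1}, we combine the ergodic theorem with monotonicity and then iterate.

By the ergodic theorem, the mass of the edges that start in $B(0,R)$ and are longer than $s$ is $(p_s+o(1))R^2$ almost surely. Here $p_s$ is random, and $p_s\to0$ almost surely as $s\to\infty$.

\emph{Step 1: $S(0,R)=o(R)$.} Fix $\zeta\in(0,1)$, and suppose that an edge $(x,y)$ of length at least $\zeta R$ meets $\bar B(0,R)$. It contains a point $z\in B(0,2R)$ at distance at least $\zeta R/2$ from both of its ends. Choose $s$ so that $p_s$ is much smaller than $\zeta^2$. For large $R$, the ball $B(z,\zeta R/8)$ has $\mu$-mass at least $c\zeta^2R^2$. So an edge $(x',y')$ of length at most $s$ starts in it. Then $|x-y'|$ and $|x'-y|$ are both less than $|x-y|$, contrary to \eqref{icm}.

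\emph{Step 2: $S(0,R)=O((\ln R)^{3/4})$.} Apply \cite[Theorem 1.1]{GTS} in a square of side $20R$, conditionally on the number of points. As in Lemma \ref{basic}(e), a dilation corrects the density. By the Borel--Cantelli lemma, for all large powers $R$ of $8$, both $\mu$ and $\mu'$ are $h$-uniform in $B(0,8R)$ with $h=C(\ln R)^{3/4}$.

Put $t=S(0,R)$ and $S=S(0,8R)$. If $t\ge10h$, then Lemma \ref{trap} and Lemma \ref{volume}(iii) with $r=R$ give
\[
t^2\le CS\big(h+s+(p_s+o(1))S\big).
\]
Fix $s$ so that $p_s$ is small. In either case, for large $R$,
\[
S(0,R)\le\tfrac1{16}S(0,8R)+C\big(s+(\ln R)^{3/4}\big).
\]
By Step 1, $16^{-m}S(0,8^mR)\to0$. Iterating gives $S(0,R)\le C(s+(\ln R)^{3/4})$ for all large $R$.

\emph{Step 3: the contradiction.} Almost surely, $\pi$ is a local plan for all large $R$. By Theorem \ref{local}, with probability tending to one the edges that start in $\Omega$ and have length at least $T^{3/4}L^{-8}$ carry mass at least $cR^2$. By invariance, the expectation of this mass is $|\Omega|$ times the intensity of such edges. This is $o(R^2)$, since $T^{3/4}L^{-8}\to\infty$.

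Finally, an invariant $\infty$-minimal matching is perfect \cite{HJW} and satisfies \eqref{icm}. So it would be a plan of the kind just excluded.
\end{proof}

\appendix
\section{Proof of Proposition \ref{flat}}\label{appA}
Suppose that there are counterexamples with $\Lambda\to\infty$. Translate $z$ to $0$, and rescale so that $\Lambda t=1$. Then $t\to0$, and Lemma \ref{volume} applies on every fixed ball, with $h=\veps t$ and $S=(1+\veps)t$.

\emph{Claim 1: there is a limit.} Let $\sigma_\Lambda$ be the measure with density $t^{-1}\charf_{\mathcal B}$, and put $v=t^{-1}\min\{(d-h)_+,t-2h\}$. Then $|\nabla v|=\sigma_\Lambda$. For a smooth, compactly supported $\phi\ge0$, apply Lemma \ref{volume}(i) to the sets $\{\phi>s\}$ and integrate in $s$. This gives
\[
\int\phi\,d\sigma_\Lambda\le\frac1t\int_E\Big(\sup_{B(x,S+2h)}\phi-\phi(x)\Big)dx=\int_E|\nabla\phi|+o(1),
\]
and the same bound with $E'$ in place of $E$. So the measures $\sigma_\Lambda$ are locally bounded, and $|\mathcal B|\to0$ locally.

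Along a subsequence, $\sigma_\Lambda\to\sigma$ weakly and $v\to1-\charf_A$ in $L^1_{loc}$, for a set $A$ of locally finite perimeter. We have $|D\charf_A|\le\sigma$. Also $E\to A$ and $E'\to A^c$ locally in measure. Hence
\begin{equation}\label{twoineq}
\int\phi\,d\sigma\le\int_A|\nabla\phi|,\qquad\int\phi\,d\sigma\le\int_{A^c}|\nabla\phi| .
\end{equation}

\emph{Claim 2: $A$ minimizes perimeter locally, and $\sigma=|D\charf_A|$.} Let $\zeta$ be a smooth cutoff, and let $g$ be smooth with values in $[0,1]$. Use $\phi=\zeta(1-g)$ in the first inequality of \eqref{twoineq} and $\phi=\zeta g$ in the second. Adding gives
\[
\int\zeta\,d\sigma\le\int\zeta|\nabla g|+\int|\nabla\zeta|\,|\charf_A-g| .
\]
Let $A'$ be a set of locally finite perimeter that agrees with $A$ outside a compact subset of the interior of $\{\zeta=1\}$. Let $g$ run through the mollifications of $\charf_{A'}$. We obtain
\[
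\int\zeta\,d|D\charf_A|\le\int\zeta\,d\sigma\le\int\zeta\,d|D\charf_{A'}| .
\]
This proves minimality, and the choice $A'=A$ identifies $\sigma$.

\emph{Conclusion.} By Lemma \ref{volume}(ii), every limit of points of $\partial U$ lies in the support of $\sigma$. In particular $0$ does. A nontrivial local perimeter minimizer in the whole plane is a half-plane \cite{Ma}. So $A$ is a half-plane $H$ with $0\in\partial H$.

For large $\Lambda$, the set $\partial U\cap B(0,2)$ therefore lies in $(\partial H)^{\delta_0/2}$. Each of the two components of $B(0,2)\setminus(\partial H)^{\delta_0/2}$ either lies in $U$ or misses $U$. In the first case $v=0$ on most of it, and in the second case $v=1-2\veps$ on it. Since $v\to1-\charf_H$, the component in $H$ lies in $U$ and the other one misses $U$. This contradicts the choice of the counterexamples. \qed

\section{Proof of Lemma \ref{harm}}\label{appB}
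We use the finite difference method of Armstrong and Smart \cite{AS}, together with three known results.
\begin{enumerate}
\item There is a $1$-Lipschitz $\infty$-harmonic function $v$ on $B$ with the same boundary values as $\psi$. For each $\beta>0$ there is a continuous $v_\beta$ with $v\le v_\beta\le v+C\beta$ which is a viscosity solution of $\min\{|\nabla v_\beta|-\beta,-\Delta_\infty v_\beta\}=0$ \cite{Je,Li}. In particular $\min_{\bar B(x,r)}v_\beta\le v_\beta(x)-\beta r$.
\item For an $\infty$-superharmonic function such as $v_\beta$, the map $r\mapsto\min_{\bar B(x,r)}v_\beta$ is concave \cite{CEG}.
\item There are universal $\alpha\in(0,1]$ and $C$ such that every $1$-Lipschitz $\infty$-harmonic function on the unit disc satisfies $|v(a)-v(0)-\nabla v(0)\cdot a|\le C|a|^{1+\alpha}$ for $|a|\le\frac12$ \cite{ES}.
\end{enumerate}
By (3), it suffices to prove that $|\psi-v|\le C\kappa^{1/6}$. By symmetry we only bound $\psi-v$ from above. We may assume that $\psi(0)=0$. Put $\beta=\kappa^{1/6}$. For a function $f$ write
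\[
f^r(x)=\max_{\bar B(x,r)}f,\quad f_r(x)=\min_{\bar B(x,r)}f,\quad D^+f=f^\beta-f,\quad D^-f=f-\min_{\bar B(\cdot,\beta)}f .
\]

\emph{Claim 1:} $u=\psi^\beta$ satisfies $D^-u\le D^+u+(K+4)\kappa$ on $B(0,1-3\beta)$.

Since $D^-u\le\psi^\beta-\psi$ and $D^+u=\psi^{2\beta}-\psi^\beta$, it suffices to show that
\[
\psi^{2\beta}(x)\ge\psi(x)+2q\beta-K\kappa,\qquad\text{where }q\beta=\psi^\beta(x)-\psi(x)-2\kappa .
\]
This is trivial if $q\le0$. Otherwise let $z_0=x,z_1,z_2,\dots$ be points at spacing $\kappa$ on the segment from $x$ to a maximum point of $\psi$ in $\bar B(x,\beta)$. The quantity $\psi(z_m)-\psi(x)-qm\kappa$ vanishes at $m=0$ and is positive at the last index. Let $m$ be the first index where it is positive. Then $\psi(z_m)-\psi(z_{m-1})\ge q\kappa$. The hypothesis with $a=z_m$ and $l=2\beta-m\kappa$ gives the claim.

\emph{Claim 2:} there is a continuous $\tilde v$ with $|\tilde v-v|\le C\beta$ and $D^-\tilde v\ge D^+\tilde v+2\beta^5$ on $B(0,1-3\beta)$.

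Let $w(x)=\min_{\bar B(x,\beta)}v_\beta$. By (1) and (2),
\[
D^-w\ge v_\beta-w\ge\max\{D^+w,\beta^2\}.
\]
Put $\tilde v=G(w)$, where $G(s)=s-\beta s^2$. This function is increasing on the relevant range. With $\Delta=D^-w$ we get
\[
D^-\tilde v-D^+\tilde v\ge2G(w)-G(w-\Delta)-G(w+\Delta)=2\beta\Delta^2\ge2\beta^5 .
\]

\emph{Conclusion.} Consider a maximum point of $u-\tilde v$ on $\bar B(0,1-2\beta)$. If it lay in $B(0,1-3\beta)$, we would have $D^+u\le D^+\tilde v$ and $D^-u\ge D^-\tilde v$ there. The two claims would then give $2\kappa^{5/6}\le(K+4)\kappa$, which is false for small $\kappa$. So the maximum is attained within $3\beta$ of $\partial B$, where $u-\tilde v\le C\beta$. Hence $\psi\le v+C\beta$ on $B$. \qed

\begin{thebibliography}{99}
\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, \emph{On optimal matchings}, Combinatorica 4 (1984), 259--264.
\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019), 433--477.
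\bibitem{AGGT} V. Armegioiu, M. Goldman, F. Grotto and D. Trevisan, \emph{Exact asymptotics for the 2D Euclidean random matching problem}, arXiv:2609.08717.
\bibitem{AS} S. N. Armstrong and C. K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations 37 (2010), 381--384.
\bibitem{CDJ} T. Champion, L. De Pascale and P. Juutinen, \emph{The $\infty$-Wasserstein distance: local solutions and existence of optimal transport maps}, SIAM J. Math. Anal. 40 (2008), 1--20.
\bibitem{COP} X. Cheng, F. Otto and M. Palmieri, \emph{Asymptotics of a planar isoperimetric problem with a white-noise volume term}, arXiv:2609.08726.
\bibitem{COPW} X. Cheng, F. Otto, M. Palmieri and A. Wachtel, \emph{A geometrically linear approximation of min-max optimal matching}, arXiv:2609.08680.
\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.
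\bibitem{ES} L. C. Evans and O. Savin, \emph{$C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions}, Calc. Var. Partial Differential Equations 32 (2008), 325--347.
\bibitem{GTS} N. Garc\'ia Trillos and D. Slep\v{c}ev, \emph{On the rate of convergence of empirical measures in $\infty$-transportation distance}, Canad. J. Math. 67 (2015), 1358--1383; arXiv:1407.1157.
\bibitem{HJW} A. E. Holroyd, S. Janson and J. W\"astlund, \emph{Minimal matchings of point processes}, Probab. Theory Related Fields 184 (2022); arXiv:2012.07129.
\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, \emph{Poisson matching}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009), 266--287.
\bibitem{HMO1} M. Huesmann, F. Mattesini and F. Otto, \emph{There is no stationary cyclically monotone Poisson matching in 2d}, arXiv:2109.13590.
\bibitem{HMO2} M. Huesmann, F. Mattesini and F. Otto, \emph{There is no stationary $p$-cyclically monotone Poisson matching in 2D}, arXiv:2311.17687.
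\bibitem{Je} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. 123 (1993), 51--74.
\bibitem{Jy} H. Jylh\"a, \emph{The $L^\infty$ optimal transport: infinite cyclical monotonicity and the existence of optimal transport maps}, Calc. Var. Partial Differential Equations 52 (2015), 303--326.
\bibitem{LS} T. Leighton and P. Shor, \emph{Tight bounds for minimax grid matching with applications to the average case analysis of algorithms}, Combinatorica 9 (1989), 161--187.
\bibitem{Li} P. Lindqvist, \emph{Notes on the Infinity Laplace Equation}, Springer, 2016.
\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{OP} F. Otto and M. Palmieri, \emph{Quantitative homogenization of the maximal action of curves in a Brownian potential}, arXiv:2604.27519.
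\bibitem{OPW} F. Otto, M. Palmieri and C. Wagner, \emph{On minimizing curves in a Brownian potential}, arXiv:2503.12471.
\bibitem{Ta} M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd ed., Springer, 2021.
\bibitem{Wu} L. Wu, \emph{A new modified logarithmic Sobolev inequality for Poisson point processes and several applications}, Probab. Theory Related Fields 118 (2000), 427--438.
\end{thebibliography}

\end{document}
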